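\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\s}{\mathfrak s}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Plurigenera of K\"ahler orbifolds]
{The canonical class and the plurigenera of K\"ahler orbifold surfaces
are $C^\infty$ invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

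\begin{document}

\begin{abstract}
We prove that the Kodaira dimension and all plurigenera of a compact
K\"ahler orbifold of complex dimension two are determined by the underlying
oriented smooth orbifold. There is no restriction on the isotropy groups, on
$p_g$ or on $b_1$. In non-negative Kodaira dimension the smooth structure
also determines the lattice of exceptional divisors and, up to sign, the
canonical class of the minimal model. These are read off from the convex hull
of the Seiberg--Witten classes, without a blow-up formula. As an application,
the representations of a finite automorphism group of a surface of general
type on the pluricanonical forms depend, up to duality, only on the smooth
action.
\end{abstract}

\maketitle

The Kodaira dimension of a K\"ahler surface depends only on its smooth
structure. This was conjectured by Van de Ven, and the proof was completed by
Friedman and Qin \cite{FQ} and by Pidstrigatch and Tyurin. With the monopole
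equations \cite{Witten}, Brussee \cite{Brussee} and Friedman and Morgan
\cite{FM2} showed more: the canonical class of the minimal model and the
classes of the $(-1)$-curves are oriented diffeomorphism invariants up to
sign, and the plurigenera are invariants as well.

The birational classification of surfaces works equally well for orbifolds,
that is, for klt pairs $(X,\Delta)$ with $\Delta=\sum(1-1/n_C)C$. These
include all surfaces with quotient singularities, all quotients by finite
automorphism groups, and the leaf spaces of quasi-regular Sasakian
$5$-manifolds. Seiberg--Witten theory on $4$-orbifolds has been developed by
Baldridge, Chen and LeBrun \cite{Baldridge,Chen1,Chen2,LeBrun2}. As far as we
know, it has not been used to recover the minimal model or the plurigenera.

In this paper a \emph{K\"ahler orbifold} $\X$ is compact, connected,
effective and of complex dimension two. Its canonical bundle is $K$, and its
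plurigenera are $P_m(\X)=h^0(\X,mK)=h^0(X,\fl{m(K_X+\Delta)})$. We write
$H^2_{\rm orb}(\X)$ for the group of smooth orbifold line bundles. If
$\kappa(\X)\ge0$ there is a minimal model $f\colon X\to Y$, with orbifold
structure $\Y$. Put
$$
 P=f^*K_\Y\in H^2(X,\Q),
$$
and let $\Lambda\subset H^2_{\rm orb}(\X)$ be the lattice generated by the
$f$-exceptional orbifold divisors. Primes denote the same objects for a second
orbifold $\X'$.

\begin{Theorem}\label{main}
Let $\phi\colon\X\to\X'$ be an orientation preserving orbifold diffeomorphism
of K\"ahler orbifolds. Then $\kappa(\X)=\kappa(\X')$. If $\kappa\ge0$, there
is a sign $\epsilon$ such that
$$
 \phi^*P'=\epsilon P,\qquad \phi^*\Lambda'=\Lambda,\qquad
 \phi^*K'\equiv\epsilon K \pmod\Lambda .
$$
\end{Theorem}

\begin{Theorem}\label{pluri}
In the same situation:
\begin{enumerate}
\item $P_m(\X)=P_m(\X')$ for all $m\ge1$.
\item Suppose that $\kappa=2$, and let $V'$ be a flat bundle with finite
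monodromy on $\X'$. Let $V$ be $\phi^*V'$ if $\epsilon=1$, and its dual if
$\epsilon=-1$. Then $h^0(\X,mK\otimes V)=h^0(\X',mK'\otimes V')$ for all
$m\ge2$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{equivariant}
Let a finite group act effectively and holomorphically on smooth surfaces $Z$
and $Z'$ of general type. Suppose that the actions are conjugate by an
orientation preserving diffeomorphism. Then the representations $H^0(Z,mK)$
and $H^0(Z',mK')$ are isomorphic for all $m\ge2$, or dual for all $m\ge2$.
\end{Corollary}

\begin{Corollary}\label{sasaki}
The transverse Kodaira dimension and plurigenera of a closed quasi-regular
Sasakian $5$-manifold are determined by the oriented smooth manifold with its
circle action.
\end{Corollary}

The proof for manifolds does not carry over. It uses the blow-up formula, the
diffeomorphisms which reflect in $(-1)$-spheres, and the inequality
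$k^2\le K^2$ for basic classes $k$. A step of the orbifold minimal model
program changes the isotropy and is in general not a connected sum. The
inequality is false too. After a weighted blow-up of a smooth point with
weights $(2,3)$ we have $K=P+4E$ and $E^2=-1/6$, and
Lemma~\ref{goodbasic} shows that $P$ itself is a basic class.

We use the convex hull of the basic classes instead. A vanishing theorem
provides enough basic classes to put $P$ in this hull. An extremal property
then singles out $P$, and the face containing $P$ gives $\Lambda$. The idea
of maximising the square on such a convex hull is LeBrun's \cite{LeBrun1}, who
used it for curvature estimates. The idea of reading multiple fibres off the
basic classes is due to Bauer (see \cite{Brussee}) and appears also in
\cite{FM2}.

The results stay within real dimension four. They do not settle the larger
question whether the Kodaira dimension is a symplectic deformation invariant
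in every dimension, for which see \cite{Wu} in the case of threefolds. Nor do
we treat orientation reversing diffeomorphisms.

\section{Preparation}

We begin by deducing the corollaries.

\begin{proof}[Proof of Corollaries \ref{equivariant} and \ref{sasaki}]
Let $\Gamma$ be the finite group and put $\X=Z/\Gamma$. A representation
$\rho$ of $\Gamma$ defines a flat bundle $V_\rho$ on $\X$, and
$H^0(\X,mK\otimes V_\rho)=(H^0(Z,mK)\otimes\rho)^\Gamma$. The same holds for
$Z'$, and the induced diffeomorphism of the quotients pulls $V'_\rho$ back to
$V_\rho$. Apply Theorem~\ref{pluri}(2) to all irreducible $\rho$.

In the Sasakian case the transverse invariants are those of the quotient by
the circle, which is a K\"ahler orbifold. An equivariant diffeomorphism
induces a diffeomorphism of the quotients.
\end{proof}

We need two standard results. An orbifold vector bundle is identified with its
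sheaf of invariant sections on the underlying space, which has the same
cohomology.

\smallskip\noindent
\textbf{Minimal models} \cite{Fujino}. There is a sequence of contractions
$X=X_0\to\dots\to X_r=Y$. Each contracts one curve $C$ with $C^2<0$ and
$K\cdot C<0$. Each pair $(X_i,\Delta_i)$ is klt with coefficients of the form
$1-1/n$, hence is an orbifold $\X_i$. Either $K_\Y$ is semiample and
$\kappa\ge0$, or there is a nef class $M$ on $Y$ with $K_\Y\cdot M<0$ and
$\kappa=-\infty$. The underlying spaces have the same fundamental group, since
resolving quotient singularities does not change it \cite[7.8]{Kollar1}.

\smallskip\noindent
\textbf{Vanishing.} Let $L$ be a line bundle on one of the $\X_i$, and let
$h\colon X_i\to W$ be a surjective morphism.
\begin{itemize}
\item[(V1)] If $h$ is bimeromorphic and $L-K$ is $h$-nef, then $R^1h_*L=0$.
\item[(V2)] If $L-K$ is nef and big, then $H^j(L)=0$ for $j>0$.
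\item[(V3)] If $W$ is a smooth curve and $L-K\sim_\Q h^*M$, then $R^1h_*L$ is
torsion free. If also $\deg M>0$, then $H^1(W,R^jh_*L)=0$ for $j=0,1$.
\end{itemize}
These are the theorems of Kawamata--Viehweg and Koll\'ar for the klt pair
$(X_i,\Delta_i-\{L\})$, where $\{L\}\le\Delta_i$ is the fractional part of
$L$. See \cite{KM} and \cite[Ch.~10]{Kollar2}, and \cite{FuM} for the K\"ahler
case. Statements (V1) and (V2) also hold for $L\otimes V$ if $V$ is flat with
finite monodromy. Indeed, pass to a finite orbifold cover trivialising $V$ and
take a direct summand.

\smallskip
Consider the first contraction $h\colon X\to X_1$. Let $E=C/n_C$ be the prime
orbifold divisor supported on the contracted curve. Then
$$
 K_\X\equiv h^*K_{\X_1}+aE,\qquad a>0 .
$$
A \emph{lift} of a line bundle $L_1$ on $\X_1$ is a line bundle $L$ on $\X$
which agrees with $L_1$ away from $E$. Lifts exist and differ by multiples of
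$E$. Thus $L\sim_\Q h^*L_1+tE$, where the \emph{parameter} $t$ runs through a
coset of $\Z$ in $\Q$. A flat bundle $V$ on $\X$ defines one on $\X_1$,
because a punctured ball in $\C^2$ is simply connected.

\begin{Lemma}\label{step}
Let $V$ be flat with finite monodromy, and let $L$ be a lift of $L_1$ with
parameter $t$.
\begin{enumerate}
\item $\chi(L\otimes V)\le\chi(L_1\otimes V)$.
\item If $t>-1$, then $h_*(L\otimes V)=L_1\otimes V$.
\item If $-1<t<a+1$, then also $R^1h_*(L\otimes V)=0$. So $L\otimes V$ and
$L_1\otimes V$ have the same cohomology.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Hartogs' theorem $h_*(L\otimes V)$ is a subsheaf of $L_1\otimes V$, of some
finite colength $l_0$. Let $l_1$ be the length of $R^1h_*(L\otimes V)$. Then
\begin{equation}\label{lengths}
 \chi(L\otimes V)=\chi(L_1\otimes V)-l_0-l_1 ,
\end{equation}
which gives (1).

Give $V$ a flat metric. A section of $L_1\otimes V$ near $h(E)$ has bounded
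norm. Seen as a section of $L\otimes V$ away from $E$, it therefore has norm
$O(|e|^t)$, where $e$ is an equation of $E$ in an orbifold chart. For $t>-1$
it extends holomorphically across $E$. This gives (2).

If $-1<t\le a$, then $(L-K)\cdot E=(t-a)E^2\ge0$, and (3) follows from (V1).
Suppose that $a<t<a+1$. Then $K_\X-L$ is a lift of $K_{\X_1}-L_1$ with
parameter $a-t\in(-1,0)$, so the case just proved applies to it and to
$V^\vee$. Serre duality on $\X$ and on $\X_1$ gives
$\chi(L\otimes V)=\chi(L_1\otimes V)$. Hence $l_1=0$ by \eqref{lengths}.
\end{proof}

In particular $H^0(\X,mK\otimes V)=H^0(\Y,mK\otimes V)$ for $m\ge0$.

A lift to $\X$ of a line bundle on $\Y$ has parameters $t_1,\dots,t_r$, one
for each contraction. They depend only on its class in $H^2(X,\R)$. Call the
lift \emph{good} if $-1<t_i<a_i+1$ for all $i$. Good lifts always exist. Let
$\hat E_i$ be the pull-back to $X$ of the $i$-th exceptional divisor. These
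classes form a basis of $\Lambda\otimes\R$. A lift of $L$ has class
$f^*L+\sum t_i\hat E_i$, and
$$
 K=P+N,\qquad N=\sum a_i\hat E_i .
$$

\begin{Lemma}\label{box}
The good lifts of $\OO_\Y$ include $0$ and generate $\Lambda$. Their convex
hull in $\Lambda\otimes\R$ contains $N/2$ in its interior.
\end{Lemma}

\begin{proof}
A coset of $\Z$ meets $(-1,a+1)$ in a set of consecutive numbers, of which the
smallest is $\le0$ and the largest is $\ge a$. As $a>0$, there are at least
two. So each good lift to $\X_1$ has two good lifts to $\X$ which differ by
$E$, and the parameters of its good lifts span an interval containing $[0,a]$.
By induction on $r$, the good lifts generate $\Lambda$, and their convex hull
contains the box $\{\sum t_i\hat E_i\mid 0\le t_i\le a_i\}$. The centre of
this box is $N/2$.
\end{proof}

Put $G=H^2_{\rm orb}(\X)/\Lambda$. We have $\Pic(\Y)=\Pic(\X)/\Lambda$, and
the kernel of $\Pic(\X)\to H^2_{\rm orb}(\X)$ is $\Pic^0(X)=\Pic^0(Y)$. Hence
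\begin{equation}\label{inject}
 \Pic(\Y)/\Pic^0(Y)\subset G .
\end{equation}

\section{Seiberg--Witten classes of K\"ahler orbifolds}

We recall the little that we need from \cite{Baldridge,Chen1,Chen2,LeBrun2}.
The $\Spinc$-structures $\s$ on $\X$ form a torsor under $H^2_{\rm orb}(\X)$.
Let $\ind(\s)$ be the complex index of the Dirac operator, and put
$k(\s)=-c_1(\det\s)\in H^2(X,\R)$. The monopole moduli space is compact and
has expected dimension $2(\ind(\s)-\chi)$, where
$$
 \chi=\chi(\OO_\X)=\tfrac12(1-b_1+b_+).
$$
If this dimension is zero, the number of solutions modulo $2$ for a generic
perturbation is an invariant of the oriented smooth orbifold when $b_+>1$.
When $b_+=1$ it also depends on a component $\mathcal C$ of the cone
$\{x^2>0\}\subset H^2(X,\R)$. We then perturb by a large multiple of a
self-dual harmonic form in $\mathcal C$.

The conjugate structure $\bar\s$ has $k(\bar\s)=-k(\s)$, and
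$\ind(\bar\s\otimes V)=\ind(\s\otimes V^\vee)$ for every hermitian bundle $V$.
It has the same invariant as $\s$, with $\mathcal C$ replaced by $-\mathcal C$
if $b_+=1$.

On a K\"ahler orbifold with K\"ahler class $\omega$, we always let
$\mathcal C$ be the component of $\{x^2>0\}\subset H^{1,1}(X,\R)$ containing
$\omega$. The canonical structure $\s_0$ has spinor bundle $\Lambda^{0,*}$.
Write $\s_L=\s_0\otimes L$. Then $k(\s_L)=K-2L$, and $\ind(\s_L)=\chi(L)$ if
$L$ is holomorphic.

\begin{Definition}
A $\Spinc$-structure is \emph{basic} if it has index $\chi$ and odd
invariant. The set of basic structures is denoted by $\B$.
\end{Definition}

\begin{Proposition}\label{kahler}
\begin{enumerate}
\item If $\s_L$ is basic, then $L$ is the class of an effective orbifold
divisor, possibly zero.
\item Let $L$ be holomorphic with $\chi(L)=\chi$ and $H^0(L)=\C\alpha\ne0$.
Suppose that $H^0(L\otimes\eta)=0$ for every non-trivial $\eta\in\Pic^0(X)$,
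and that $\alpha\colon H^1(\OO)\to H^1(L)$ is injective. Then $\s_L$ is basic.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use Witten's description of the monopoles for a K\"ahler metric, in the
form given in \cite[\S4]{Brussee}. Its ingredients are local identities,
integration by parts, elliptic theory and the maximum principle, all of which
hold on a compact orbifold. We recall the steps.

Perturb by a large multiple of the K\"ahler form, and write the spinor as
$(\alpha,\beta)\in A^{0,0}(L)\oplus A^{0,2}(L)$. Apply $\bar\partial$ to the
Dirac equation $\bar\partial\alpha+\bar\partial^*\beta=0$, pair with $\beta$
and integrate. This gives $\bar\alpha\beta=0$ and
$\bar\partial\alpha=\bar\partial^*\beta=0$, and the connection defines a
holomorphic structure on $L$. Integrating the $(1,1)$-part of the curvature
equation shows that $\alpha\ne0$, so $\beta=0$. What remains is a
Kazdan--Warner equation, which has exactly one solution on each complex gauge
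orbit of pairs $(\bar\partial,\alpha)$, up to unitary gauge, and this solution
is non-degenerate. So the moduli space is the set of effective orbifold
divisors in the class $L$. Its Zariski tangent space is the first
hypercohomology $T$ of $\OO\xrightarrow{\alpha}L$, which fits into
$$
 0\to H^0(L)/\C\alpha\to T\to\ker\bigl(H^1(\OO)\to H^1(L)\bigr)\to0 .
$$

This proves (1). In (2) the moduli space is one point with $T=0$. The expected
dimension is zero, so this point is regular.
\end{proof}

\begin{Lemma}\label{goodbasic}
If $D$ is a good lift of $\OO_\Y$, then $\s_D$ is basic.
\end{Lemma}

\begin{proof}
For $\eta\in\Pic^0$ the bundle $D\otimes\eta$ is a good lift of $\eta$. By
Lemma~\ref{step} we get $H^j(D\otimes\eta)=H^j(Y,\eta)$. Under this
identification the map $H^1(\OO)\to H^1(D)$ is the identity of $H^1(Y,\OO)$.
Now apply Proposition~\ref{kahler}(2).
\end{proof}

Let $\Pi$ be the set of finite convex combinations of the classes $k(\s)$ with
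$\s\in\B$, and put
$$
 Q=\Pi\cap\overline{\mathcal C}.
$$
By Proposition~\ref{kahler}(1), every $x\in\Pi$ has the form
\begin{equation}\label{below}
 x=K-2D,\qquad D\text{ an effective $\R$-divisor}.
\end{equation}
In particular $\Pi\subset H^{1,1}(X,\R)$.

\begin{Proposition}\label{hull}
\begin{enumerate}
\item If $\kappa=-\infty$, then $Q$ is empty.
\item If $\kappa=0$, then $Q=\{0\}$ and $P=0$.
\item If $\kappa=1$, then $P\in Q\subset[0,1]\cdot P$, with $P\ne0$ and
$P^2=0$.
\item If $\kappa=2$, then $P^2>0$, and $P$ is the unique point of $Q$ with
maximal square.
\end{enumerate}
Suppose that $\kappa\ge0$. Let $\B_P$ be the set of $\s\in\B$ which occur with
positive weight in some convex combination $P=\sum\lambda_\s k(\s)$. Then
$\s_0\in\B_P\subset\s_0\otimes\Lambda$, and the differences of elements of
$\B_P$ generate $\Lambda$.
\end{Proposition}

\begin{proof}
If $\kappa=-\infty$, there is a nef class $M$ on $X$ with $K\cdot M<0$. By
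\eqref{below} we have $x\cdot M<0$ on $\Pi$. But $x\cdot M\ge0$ on
$\overline{\mathcal C}$ by the Hodge index theorem. This proves (1).

Let $\kappa\ge0$. Since $P=K-2(N/2)$, Lemmas~\ref{box} and~\ref{goodbasic}
show that $P\in\Pi$. As $P$ is nef, it lies in $Q$. Since $N/2$ is an interior
point in Lemma~\ref{box}, they also show that $\s_D\in\B_P$ for every good
lift $D$ of $\OO_\Y$.

Let $A$ be the orthogonal projection of $\omega$ to $\Lambda^\perp$. The
exceptional $\R$-divisor $A-\omega$ is negative on all exceptional curves,
hence effective. So $A\in\mathcal C$, and $A\cdot C>0$ for every curve $C$
that is not exceptional. Both $P$ and $A$ are orthogonal to $N$. For $x$ as in
\eqref{below} we get
\begin{equation}\label{two}
 x\cdot P\le P^2,\qquad x\cdot A\le P\cdot A,
\end{equation}
with equality on the right only if $D$ is exceptional. In a convex combination
equal to $P$, every term has equality on the right. Hence
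$\B_P\subset\s_0\otimes\Lambda$. The other claims on $\B_P$ follow from
Lemma~\ref{box}.

Now let $x\in Q$, and use \eqref{two} with the Hodge index theorem. If
$\kappa=0$, then $x\cdot A\le0$, so $x=0$. If $\kappa=1$, then $x\cdot P\le0$,
so $x=\lambda P$ with $\lambda\ge0$. The second inequality gives
$\lambda\le1$. If $\kappa=2$, then $x^2P^2\le(x\cdot P)^2\le(P^2)^2$, with
equality throughout only for $x=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $b_+=1$, define $\epsilon$ by $\phi^*\mathcal C'=\epsilon\mathcal C$. If
$b_+>1$, then $\phi^*\Pi'=\Pi=-\Pi$ and $0\in Q$. The set
$\{x\in\Pi\mid x\ne0,\ x^2\ge0\}$ is then empty, or has the two components
$\pm(Q\setminus0)$. So we can choose $\epsilon$ with $\phi^*Q'=\epsilon Q$.

Put $\Phi(\s')=\phi^*\s'$ if $\epsilon=1$, and
$\Phi(\s')=\overline{\phi^*\s'}$ if $\epsilon=-1$. In all cases
$\Phi(\B')=\B$ and $\epsilon\phi^*Q'=Q$. Moreover
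$$
 \det\Phi(\s')=\epsilon\phi^*\det\s',\qquad
 \Phi(\s'\otimes L')=\Phi(\s')\otimes\epsilon\phi^*L' .
$$
Proposition~\ref{hull} describes $\kappa$ and $P$ in terms of $Q$ and the
intersection form. So $\kappa(\X)=\kappa(\X')$. If $\kappa\ge0$, then
$\epsilon\phi^*P'=P$, and therefore $\Phi(\B'_{P'})=\B_P$. It follows that
$\phi^*\Lambda'=\Lambda$ and
\begin{equation}\label{origin}
 \Phi(\s'_0)\in\s_0\otimes\Lambda .
\end{equation}
Taking determinants gives $\epsilon\phi^*K'\equiv K$ modulo $\Lambda$.
\end{proof}

\section{Computation of the plurigenera}

We prove Theorem~\ref{pluri}. Since $P_1=(b_+-1)/2$, and since all plurigenera
vanish if $\kappa=-\infty$, we assume that $m\ge2$ and $\kappa\ge0$.

The map $\epsilon\phi^*$ induces an isomorphism $\psi\colon G'\to G$ with
$\psi(K')=K$. Let $S\subset G$ be the image of $\{L\mid\s_L\in\B\}$. For
$x\in G$ put
$$
 \bar\chi(x,V)=\sup_{L\in x}\ \ind(\s_L\otimes V),
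 \qquad \bar\chi(x)=\bar\chi(x,\C).
$$
By \eqref{origin} we have
\begin{equation}\label{data}
 \psi(S')=S,\qquad \bar\chi(\psi x',V)=\bar\chi'(x',V'),
\end{equation}
where $V$ and $V'$ are related as in Theorem~\ref{pluri}(2). If $x$ is the
class of a holomorphic line bundle $L$ on $\Y$, then Lemma~\ref{step} gives
\begin{equation}\label{euler}
 \bar\chi(x,V)=\chi(\Y,L\otimes V).
\end{equation}

In two cases below we also use the \emph{isotropy tori} $T_j$ of $\X$. These
are the components of $\Delta$ of geometric genus one. Let $n_j$ be the order
of the generic isotropy group along $T_j$. Let $A_j$ be the image of
$\pi_1(T_j)$ in the ordinary fundamental group $\pi_1(X)=\pi_1(Y)$, defined up
to conjugacy. The diffeomorphism $\phi$ preserves the collection of pairs
$(A_j,n_j)$. Exceptional curves are rational, so the $T_j$ are the strict
transforms of the genus one components of $\Delta_Y$.

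\subsection*{General type}
By (V2) and \eqref{euler} we have $h^0(\X,mK\otimes V)=\bar\chi(mK,V)$. Both
parts of the theorem follow from \eqref{data}.

\subsection*{Kodaira dimension one}
There is a fibration $\pi\colon Y\to B$ onto a curve of genus $g$ such that
$K_\Y$ is $\Q$-linearly equivalent to the pull-back of an ample
$\Q$-divisor. The general fibre of $\Y$ has canonical bundle of degree zero.
So it is an elliptic curve without cone points, or it is $\PP^1$ with cone
points of orders
\begin{equation}\label{flat}
 (2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
\end{equation}
In these four cases its canonical bundle has order $\ell=2,3,4,6$.

\smallskip\noindent
\emph{Rational fibres.} By (V3) we have
$\chi(\Y,mK)=h^0(\pi_*mK)-h^0(R^1\pi_*mK)$. If $\ell$ divides $m$, then
$R^1\pi_*mK$ is torsion free of rank $h^1(\PP^1,\OO)=0$, so
$P_m=\chi(\Y,mK)$. Otherwise $\pi_*mK=0$, so $P_m=0$ and $\chi(\Y,mK)\le0$.
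Hence
$$
 P_m=\max(0,\bar\chi(mK)).
$$
In particular $\bar\chi(mK)$ is unbounded. By \eqref{chiformula} below it is
bounded when the fibres are elliptic. So $\X'$ has rational fibres too, and
the plurigenera agree by \eqref{data}.

\smallskip\noindent
\emph{Elliptic fibres.} For $p\in B$ let $e_p$ be the largest integer such
that $F_p=\pi^*p/e_p$ is an orbifold divisor on $\Y$. Call a $\Q$-divisor $x$
on $B$ \emph{admissible} if its coefficient at each $p$ lies in
$\frac1{e_p}\Z$. Then $\pi_*\OO(\pi^*x)=\OO_B(\fl x)$. By Zariski's lemma, the
divisors $\pi^*x$ are exactly the vertical orbifold divisors of square zero.
As $K_\Y$ is trivial on the general fibre, $K_\Y\sim\pi^*D$ for an admissible
$D$. Write
$$
 D=\fl D+\sum\frac{\alpha_p}{e_p}\,p,\qquad 0\le\alpha_p<e_p,\qquad
 d=\deg\fl D .
$$
By (V3),
\begin{equation}\label{Pm}
 P_m=md+\sum_p\fl{m\alpha_p/e_p}+1-g .
\end{equation}

Let $x$ be admissible, with fractional parts $j_p/e_p$. By (V3) the sheaf
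$R^1\pi_*\OO(\pi^*x)$ is a line bundle. By relative duality it is
$K_B-\fl{D-x}$. Thus $\chi(\pi^*x)=\deg\fl x+\deg\fl{D-x}+2-2g$. This gives
$d=\chi+2g-2$ and
\begin{equation}\label{chiformula}
 \chi(\pi^*x)=\chi-\#\{p\mid j_p>\alpha_p\}.
\end{equation}
A resolution of $Y$ is an elliptic surface, so $\chi\ge0$. We treat $\chi>0$
and $\chi=0$ separately.

\smallskip\noindent
\emph{Elliptic fibres, $\chi>0$.} Here $R^1\pi_*\OO$ has degree $-\chi<0$. So
$b_1=2g$ and $\Pic^0(Y)=\pi^*\Pic^0(B)$. In particular $g$ and $d$ are the
same for $\X$ and $\X'$. Let $F\in G$ be the class of a general fibre. By
\eqref{inject}, the relations between $F$ and the $F_p$ in $G$ are generated
by $e_pF_p=F$. We have $K=dF+\sum\alpha_pF_p$ in $G$.

Let $I=\{p\mid\alpha_p\ge1\}$. Let $\Gamma\subset G$ be the monoid generated
by those elements of $S$ which are proportional to $K$ in $G\otimes\Q$. By
\eqref{data}, $\psi(\Gamma')=\Gamma$.

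\begin{Lemma}\label{atoms}
If $I$ is empty, then $\Gamma\subset\Z_{\ge0}F$. Otherwise $\Gamma$ is
generated by the $F_p$ with $p\in I$, and these are its indecomposable
elements.
\end{Lemma}

\begin{proof}
Let $\s_L$ be basic with $L$ proportional to $K$ in $G\otimes\Q$. Then $L$ is
the class of an effective divisor. Its image on $\Y$ is numerically a multiple
of $F$, so it is $\pi^*x$ with $x$ admissible and effective. By
Lemma~\ref{step}(1) we have $\chi=\chi(L)\le\chi(\pi^*x)$. By
\eqref{chiformula}, $j_p\le\alpha_p$ for all $p$. So $\Gamma$ lies in the
monoid generated by $F$ and the $F_p$ with $p\in I$.

Conversely, let $p\in I$, so that $e_p\ge2$, and let $L$ be a good lift of
$F_p$. By \eqref{chiformula}, $\chi(L)=\chi$. Since $\pi_*\OO(F_p)=\OO_B$, we
have $H^0(L\otimes\pi^*\eta)=H^0(B,\eta)$ for $\eta\in\Pic^0(B)$. For the same
reason the map $H^1(\OO)=H^1(B,\OO)\to H^1(L)$ is injective, by the Leray
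spectral sequence. Proposition~\ref{kahler}(2) shows that $F_p\in S$.

Finally $F=e_pF_p$, and the relations show that each $F_p$ is indecomposable.
\end{proof}

Suppose that $I$ is empty, so that $K=dF$ with $d\ge1$. Assume that $I'$ is
not empty. For $p\in I'$ the classes $\psi(F'_p)$, and hence also $\psi(F')$,
are then positive integer multiples of $F$. So
$\psi(K')=d\psi(F')+\sum\alpha'_p\psi(F'_p)$ is a multiple of $F$ larger than
$dF$, a contradiction. Thus $I'$ is empty, and the plurigenera agree by
\eqref{Pm}.

By symmetry we may now assume that neither $I$ nor $I'$ is empty. By
Lemma~\ref{atoms}, $\psi$ matches the $F'_p$, $p\in I'$, with the $F_p$,
$p\in I$. We show that it matches the numbers $e_p$.

If $I$ contains two points $p\ne q$, then $e_p$ is the least positive integer
with $e_pF_p\in\Z F_q$. If $I=\{p\}$, then $K=nF_p$ with
$n=de_p+\alpha_p>0$. Consider the function $j\mapsto\bar\chi(jF_p)$, which is
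given by \eqref{chiformula}. If it is not constant, its least period is $e_p$.
If it is constant, then $\alpha_p=e_p-1$, and so $e_p=(n+1)/(d+1)$.

In each case $e_p$ is described by data that $\psi$ preserves. Hence
$\psi(F')=F$. The $\alpha_p$ are determined by $K$ modulo $F$, and the
plurigenera agree by \eqref{Pm}.

\smallskip\noindent
\emph{Elliptic fibres, $\chi=0$.} Let $Z\to Y$ be the minimal resolution, with
its effective crepant boundary $\Delta_Z$. Let $Z\to Z_0$ be the relatively
minimal model over $B$. Since $Z_0$ has Euler number zero, all its reduced
fibres are smooth. So the image $\Delta_0$ of $\Delta_Z$ has smooth support
and coefficients $<1$, and every exceptional divisor over $(Z_0,\Delta_0)$ has
positive discrepancy. But $K_Z+\Delta_Z$ is numerically trivial over $B$, so
it is the pull-back of $K_{Z_0}+\Delta_0$. As $\Delta_Z\ge0$, this forces
$Z=Z_0$. The fibres contain no negative curves, so $Y=Z_0$.

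Let $m_p$ be the multiplicity of the fibre of $Y$ over $p$, and let $n_p$ be
the order of the isotropy along it. The canonical bundle formula gives
$e_p=m_pn_p$, $\alpha_p=e_p-1$ and $d=2g-2$. The orbifold $(B;e_p)$ is
hyperbolic because $\kappa=1$. By \eqref{Pm} it suffices to recover $g$ and
the $e_p$ from $\pi_1(Y)$ and the pairs $(A_j,n_j)$.

Let $H\subset\pi_1(Y)$ be the image of the fundamental group of a general
fibre. Then $\pi_1(Y)/H$ is the fundamental group of the orbifold $(B;m_p)$.
Each $A_j$ contains $H$, and $A_j/H$ is the local group at the point under
$T_j$ \cite[Ch.~II]{FM1}.

The orbifold $(B;m_p)$ is covered by a manifold. This is automatic if
$g\ge1$. If $g=0$, then $p_g=0$ and $b_1=2$. The Albanese map is then
non-constant, hence unramified, on every reduced fibre. So an Albanese fibre is
an orbifold cover of $(B;m_p)$. It follows that the group $\pi_1(Y)/H$
determines $g$ and the $m_p$, and that the fibre supported on $T_j$ has
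multiplicity $|A_j/H|$. It remains to recover $H$.

If there are no isotropy tori, then $(B;m_p)$ is hyperbolic, and $H$ is the
largest normal abelian subgroup of $\pi_1(Y)$. Otherwise $H$ is the
intersection of all conjugates of all the $A_j$. Indeed, an element of this
intersection acts on the universal cover of $(B;m_p)$ and fixes every point
lying over a point $\pi(T_j)$. There are at least three such points. This is
clear if the cover is infinite. If the cover is a sphere, it holds because
$(B;e_p)$ is hyperbolic. So the element acts trivially and lies in $H$.

\subsection*{Kodaira dimension zero}
Now $K_\Y$ has finite order $\ell_0$. We have $P_m=1$ if $\ell_0$ divides $m$,
and $P_m=0$ otherwise. If $b_1=0$, then $\ell_0$ is the order of $K$ in $G$ by
\eqref{inject}, and we are done.

Let $b_1>0$. The cyclic orbifold cover defined by $K_\Y$ has trivial canonical
bundle. Its minimal resolution is a K3 surface or a torus, and here it must be
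a torus. So $\Y$ is the quotient of a torus by a cyclic group of order
$\ell_0$ which acts faithfully on the holomorphic $2$-form. If $b_1=4$, then
$\ell_0=1$. If $b_1=2$, a generator has linear part
$\operatorname{diag}(1,\zeta)$. The invariant vector field then makes the
Albanese map $\Y\to J$ a flat bundle of orbifolds over an elliptic curve. Its
fibre is an elliptic curve or one of the orbifolds \eqref{flat}. These two
cases are distinguished by $\pi_1(Y)$, which is virtually $\Z^4$ in the first
and is $\Z^2$ in the second.

In the first case $\Y$ is a hyperelliptic surface, and $\ell_0$ is the index
of the largest normal abelian subgroup of $\pi_1(Y)$.

In the second case $\pi_1(Y)=\pi_1(J)$. This group permutes the cone points of
the fibre as it permutes $\coprod_j\pi_1(Y)/A_j$, and the cone orders are the
$n_j$. These determine the order $\ell$ of the canonical bundle of the fibre.
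Let $\theta$ be the character by which the monodromy acts on the
$\ell$-canonical form of the fibre. Then $\ell_0$ is $\ell$ times the order of
$\theta$.

There are at least three cone points. So the monodromy of
$\gamma\in\pi_1(J)$ is a M\"obius transformation of the same order $\nu$ as
the permutation it induces. Choose a fixed point, taking a cone point if one is
fixed, and let $n\ge1$ be its cone order. In a coordinate $z$ there, $\gamma$
acts by a primitive $\nu$-th root of unity $\xi$, and the $\ell$-canonical
form is a unit times $z^{\ell/n}(dz/z)^\ell$. Hence
$\theta(\gamma)=\xi^{\ell/n}$, whose order depends only on the permutation and
the cone orders. So $\ell_0$ is determined by $\pi_1(Y)$ and the pairs
$(A_j,n_j)$. This completes the proof of Theorem~\ref{pluri}. \qed

\end{document}
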